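\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\mathrm i}
\newcommand{\wA}{\widetilde A}
\newcommand{\wF}{\widetilde{\mathcal F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Riesz bases for indefinite problems of even order]
{Riesz Bases of Root Vectors of Indefinite Differential Operators of Arbitrary Even Order}
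\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study differential equations of order $2n$ whose weight may change sign in any manner and whose leading coefficient lies between two positive constants. We prove that the Dirichlet problem has a Riesz basis of root vectors if and only if $n$ inequalities for Hankel determinants of the weight hold, and if and only if the resolvent has linear growth on the imaginary axis. Singular problems and eigenparameter dependent boundary conditions are also treated. The answer depends on the order: for every $n$ there is a smooth weight with one turning point which gives a Riesz basis in orders $2,\dots,2n$ and in no higher even order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the indefinite eigenvalue problem
\begin{equation}\label{ode}
\sum_{k=0}^n(-1)^k\bigl(p_kf^{(k)}\bigr)^{(k)}=\lambda\,r\,f\qquad\text{on}\quad[-1,1].
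\end{equation}
Here $p=p_n>0$ and $r\ne0$ almost everywhere, and $1/p,p_0,\dots,p_{n-1},r$ are real integrable functions. Nothing is assumed about the sets on which $r$ is positive or negative. The boundary conditions are self-adjoint and may depend affinely on $\lambda$.

Binding and \'Curgus \cite{BC} realized such a problem as a self-adjoint operator in a Krein space $L_{2,r}\oplus\nC^m_\Delta$. The problem has the \emph{Riesz-basis property} if the corresponding Hilbert space has a Riesz basis made of root vectors of this operator. Our aim is to determine the weights for which this happens.

Most earlier work deals with $n=1$. Beals \cite{Be} proved the property for weights which behave like a power at the turning point, and Volkmer \cite{V} showed that it can fail. Parfenov \cite{Pa} characterized it for odd weights with one turning point. His criterion was extended to odd measures in \cite{Pa2} and to odd-dominated weights in \cite{CFK}. For odd weights Kostenko \cite{K1,K2} proved that the property is equivalent to linear growth of the resolvent, and he treated the corresponding similarity problem for singular equations. Closest to the present paper is the work of \'Curgus, Derkach and Trunk \cite{CDT}. For $n=1$ and one turning point, without any symmetry, they gave a criterion in terms of Weyl functions, and made it explicit when the primitive of the weight is slowly varying. Binding and \'Curgus \cite{BC1,BC2} gave sufficient conditions for $n=1$ and $\lambda$-dependent boundary conditions.

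For equations of higher order, \'Curgus and Langer \cite{CL} obtained sufficient conditions of Beals's type, and Pyatkov \cite{Py} obtained sufficient conditions for elliptic problems. We know of no characterization for general weights when $n\ge2$, even with one turning point.

We give a characterization for all orders and all weights. It involves the Hankel determinants
\begin{equation}\label{hank}
D_j(w)=\det\Bigl(\int x^{k+l}w(x)\,dx\Bigr)_{k,l=0}^{j-1}.
\end{equation}
Let $cI$ denote the interval with the same center as $I$ and $c$ times its length. Condition $(H_j)$ asks that every interval $I$ with $3I\subset(-1,1)$ admit a function $\phi$, supported in $3I$ and with $|\phi'|\le1/|I|$, such that
\[
|D_j(\phi\,r)|\ge c\,D_j(1_I|r|),
\]
where $c>0$ is independent of $I$. If $p$ and $1/p$ are bounded, then \emph{the Dirichlet problem for \eqref{ode} has the Riesz-basis property if and only if $(H_1),\dots,(H_n)$ hold}. Thus each increase of the order adds one condition. None of them is redundant, even for $C^\infty$ weights with one turning point (Example~\ref{exa}).

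The main results are in Section~\ref{smain}. Theorem~\ref{tsim} shows, on bounded and unbounded intervals, that these conditions are equivalent to similarity to a self-adjoint operator and to linear resolvent growth. Theorem~\ref{treg} treats \eqref{ode}. It allows all the boundary conditions of \cite{BC} when $|r|$ behaves like a power at the endpoints. Theorem~\ref{tfin} allows all such boundary conditions and every $p$, but it assumes finitely many turning points and gives only the resolvent criterion. Theorem~\ref{tone} simplifies the conditions for one turning point.

The method is as follows. Similarity amounts to a quadratic estimate for the resolvent. If $r$ is replaced by the positive weight $r+z|r|$, $z>1$, that estimate follows from the spectral theorem. In Section~\ref{sop} we show that an approximate form of the Cayley--Hamilton theorem carries it from finitely many such $z$ to $z=0$. Sections~\ref{sint} and \ref{srec} derive this approximate form from the resolvent bound. Section~\ref{sdet} identifies the resolvent bound with $(H_1),\dots,(H_n)$.

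\section{Operators associated with the equation}\label{sop}

Let $(\cK,[\cdot,\cdot])$ be a Krein space with fundamental symmetry $J$, Hilbert space inner product $(u,v)=[Ju,v]$ and norm $\|\cdot\|$. Let $\fe$ be a closed, densely defined, nonnegative form with domain $\cF$. Let $B$ be its self-adjoint operator and put $A=JB$. For $t>0$ we write
\begin{gather*}
|u|_t=(t\,\fe[u])^{1/2},\qquad \|u\|_t=(\|u\|^2+|u|_t^2)^{1/2},\qquad
\fa_t[u,v]=[u,v]+\ii t\,\fe[u,v],\\
\|u\|_t^*=\sup\bigl\{|[u,v]|:v\in\cF,\ \|v\|_t\le1\bigr\}.
\end{gather*}
The letters $C,c$ denote positive constants which never depend on $t$.

We use the criterion of Veseli\'c \cite{Ve}, in the form given by \cite[Theorems 2.1 and 2.2]{CDT}: if $A$ has nonempty resolvent set, then $A$ is similar to a self-adjoint operator in a Hilbert space if and only if
\begin{equation}\label{ves}
\int_0^\infty\re\bigl[(A-\ii y)^{-1}f,f\bigr]\,dy<\infty\qquad\text{for all }f\in\cK.
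\end{equation}

\begin{condition}[Resolvent condition]\label{cR}
There is $C_0\ge1$ such that
\begin{equation}\label{R}
\|u\|\le C_0\bigl(\|u\|_t^*+|u|_t\bigr),\qquad u\in\cF,\quad t>0.
\end{equation}
\end{condition}

This condition is unchanged if $\|\cdot\|$ and $\fe$ are replaced by an equivalent norm and an equivalent form.

\begin{lemma}\label{lres}
Condition~{\rm\ref{cR}} holds if and only if $A-\ii y$ is boundedly invertible for all real $y\ne0$ and
\begin{equation}\label{lrg}
\|(A-\ii y)^{-1}\|\le C/|y|.
\end{equation}
In that case
\begin{equation}\label{infsup}
\|u\|_t\le C\sup\bigl\{|\fa_t[u,v]|:\|v\|_t\le1\bigr\},\qquad u\in\cF.
\end{equation}
\end{lemma}

\begin{proof}
Since $J\pm\ii tB=\pm\ii tJ(A\mp\ii/t)$, \eqref{lrg} means that the operators $(J\pm\ii tB)^{-1}$ are uniformly bounded.

Assume \eqref{R} and let $\beta$ be the supremum in \eqref{infsup}. Then $|u|_t^2=\im\fa_t[u,u]\le\beta\|u\|_t$ and $\|u\|_t^*\le\beta+|u|_t$. Together with \eqref{R} this gives \eqref{infsup}. The same holds for the adjoint form. Hence both forms induce isomorphisms of $(\cF,\|\cdot\|_t)$ onto its antidual with uniformly bounded inverses, and \eqref{lrg} follows.

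Conversely, assume \eqref{lrg} and let $v=(J-\ii tB)^{-1}u$. Then $\|v\|\le C\|u\|$ and $|v|_t^2=|\im(u,v)|\le C\|u\|^2$. Thus
\[
\|u\|^2=\fa_t[u,v]\le C(\|u\|_t^*+|u|_t)\|u\|.\qedhere
\]
\end{proof}

Under Condition~\ref{cR} we put $T=T(t)=(J+\ii tB)^{-1}$. Then $T\cK\subset\cF$ and $\fa_t[Tu,v]=(u,v)$ for $v\in\cF$.

\begin{proposition}\label{prec}
Assume Condition~{\rm\ref{cR}}. Suppose that there are an integer $M\ge1$ and a constant $C$ such that
\begin{equation}\label{rec}
|T^Mv|_t\le C\sum_{k=0}^{M-1}|T^kv|_t,\qquad v\in\cF,\quad t>0.
\end{equation}
Then $A$ is similar to a self-adjoint operator.
\end{proposition}

\begin{proof}
Fix $f\in\cK$ and let $Z=\{2,\dots,M+1\}$. For $z\in Z\cup\{0\}$ put
\[
u_z=u_z(t)=(z+J+\ii tB)^{-1}Jf.
\]
If $z\in Z$, then $z+J\ge1$, and $(z+J)^{-1}B$ is self-adjoint and nonnegative for the inner product $((z+J)\cdot,\cdot)$. Since $\int_0^\infty\lambda(1+t^2\lambda^2)^{-1}dt\le\pi/2$ for $\lambda\ge0$, the spectral theorem gives
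\begin{equation}\label{def}
\int_0^\infty\fe[u_z(t)]\,dt\le\frac\pi2\|f\|^2,\qquad z\in Z.
\end{equation}

The operator $1+zT=(z+J+\ii tB)T$ is a bijection of $\cK$, its inverse preserves $\cF$, and $(1+zT)u_z=u_0$. Put $v=\prod_{z\in Z}(1+zT)^{-1}u_0\in\cF$. Then
\[
u_0=\prod_{z\in Z}(1+zT)v,\qquad u_z=\prod_{z'\in Z\setminus\{z\}}(1+z'T)v\quad(z\in Z).
\]
The $M$ polynomials in the second formula are a basis of the polynomials of degree less than $M$. So $v,\dots,T^{M-1}v$ are linear combinations of the $u_z$, $z\in Z$, with coefficients independent of $t$. By \eqref{rec}, $\fe[u_0]\le C\sum_{z\in Z}\fe[u_z]$.

For $y=1/t$ we have $(A-\ii y)^{-1}f=\ii tu_0$ and $\re[\ii tu_0,f]=t^2\fe[u_0]$. Hence the integral in \eqref{ves} equals $\int_0^\infty\fe[u_0(t)]\,dt$, which is finite by \eqref{def}.
\end{proof}

Inequalities of the type \eqref{rec} will come from the following lemma.

\begin{lemma}\label{lCH}
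Let $T$ be a linear operator on a complex vector space $X$, let $\omega$ and $e$ be seminorms on $X$, and let $d,\kappa\ge1$. Assume that
\begin{enumerate}[{\rm(a)}]
\item $\omega\le\kappa e$ on a subspace $X_0$ of codimension at most $d$,
\item $\omega(Tu)\le\kappa\bigl(\omega(u)+e(u)+e(Tu)\bigr)$ for all $u\in X$.
\end{enumerate}
Then there is a monic polynomial $q$ of degree $d$, with coefficients bounded by $C$, such that
\[
\omega\bigl(q(T)v\bigr)\le C\sum_{k=0}^de(T^kv),\qquad v\in X.
\]
Here $C$ depends only on $d$ and $\kappa$.
\end{lemma}

\begin{proof}
The seminorm $\omega_0(u)=\inf\{(\omega+e)(u-u_0):u_0\in X_0\}$ vanishes on $X_0$. By John's ellipsoid theorem there is a linear map $\pi:X\to\nC^d$ with $|\pi u|\le\omega_0(u)\le C|\pi u|$. By (a), $\omega\le\kappa(\omega_0+e)$. So (b) gives
\[
|\pi Tu|\le C\bigl(|\pi u|+e(u)+e(Tu)\bigr).
\]
Give $\nC^d\times X\times X$ the seminorm $|\xi|+e(u)+e(w)$. By the Hahn--Banach theorem, applied to each coordinate, the map $(\pi u,u,Tu)\mapsto\pi Tu$ has a linear extension $\Gamma$ to this space of norm at most $C$. Put $\tau\xi=\Gamma(\xi,0,0)$. Then $\|\tau\|\le C$ and $|\pi Tu-\tau\pi u|\le C(e(u)+e(Tu))$. By induction,
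\[
|\pi T^kv-\tau^k\pi v|\le C\sum_{l=0}^ke(T^lv),\qquad k\le d.
\]
Take for $q$ the characteristic polynomial of $\tau$, and use $q(\tau)=0$ and $\omega\le\kappa(\omega_0+e)$.
\end{proof}

\begin{theorem}\label{tabs}
Assume that $B\ge c>0$, and that some fundamental symmetry leaves invariant a closed subspace $\cF_0$ of finite codimension in $(\cF,\fe)$. Then $A$ is similar to a self-adjoint operator if and only if Condition~{\rm\ref{cR}} holds.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lres}. For sufficiency we may assume $J\cF_0\subset\cF_0$, because $A$ is determined by $[Au,v]=\fe[u,v]$. By the closed graph theorem, $|Ju_0|_t\le C|u_0|_t$ on $\cF_0$.

Let $\omega(u)=\min\{\|u-u_0\|_t:u_0\in\cF_0\}$, and let $u_0$ attain the minimum. We have
\[
\fa_t[Tu-Ju_0,v]=(u-u_0,v)-\ii t\,\fe[Ju_0,v],
\]
so $\|Tu-Ju_0\|_t\le C(\omega(u)+|u|_t)$ by \eqref{infsup}. Therefore
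\begin{equation}\label{step}
\omega(Tu)+|Tu|_t\le C\bigl(\omega(u)+|u|_t\bigr).
\end{equation}
Lemma~\ref{lCH} applies with $X=\cF$, $X_0=\cF_0$ and $e=|\cdot|_t$. Putting $u=q(T)v$ in \eqref{step} gives $|Tq(T)v|_t\le C\sum_{k\le d}|T^kv|_t$. Since $q$ is monic with bounded coefficients, \eqref{rec} holds with $M=d+1$.
\end{proof}

We now fix the operator studied in Sections~\ref{sint}--\ref{sdet}. Let $\Omega\subset\nR$ be an open interval, let $r\in L^1_{\rm loc}(\Omega)$ be real and nonzero almost everywhere, and let $p>0$ with $p,1/p\in L^\infty(\Omega)$. Take
\[
\cK=L_{2,r}(\Omega),\qquad[u,v]=\int_\Omega u\bar v\,r,\qquad J=\sgn r,
\]
and let $\fe$ be the closure of $\int p|u^{(n)}|^2$ from $C_c^\infty(\Omega)$. By \eqref{jet} below, a Cauchy sequence for the form norm converges in $H^n_{\rm loc}(\nR)$ after extension by zero. So the form is closable, and elements of $\cF$ vanish outside $\Omega$ together with their first $n-1$ derivatives. A function in $\ker B$ is a polynomial on $\nR$. Hence $B$ is injective provided that
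\begin{equation}\label{inj}
\Omega\ne\nR\qquad\text{or}\qquad r\notin L^1(\nR).
\end{equation}

\section{Critical intervals and associated seminorms}\label{sint}

Let $\cP_j$ be the space of polynomials of degree less than $j$. For a compact interval $I\subset\Omega$ put
\begin{gather*}
\|u\|_I^2=\int_I|u|^2|r|,\qquad E(u;I)^2=\int_I|u^{(n)}|^2,\\
h(u;I)=\sum_{k<n}|I|^{k-n+1/2}\max_I|u^{(k)}|.
\end{gather*}
Let $\Pi_k^I$ be the monic orthogonal polynomial of degree $k$ for $\|\cdot\|_I$. Its zeros are simple and lie in $I$, and $m_k(I)=\|\Pi_k^I\|_I^2$ is the least squared norm of a monic polynomial of degree $k$. Thus $m_k(I)$ increases with $I$, and
\begin{equation}\label{gram}
G_j(I):=D_j(1_I|r|)=m_0(I)\cdots m_{j-1}(I),\qquad m_{k+1}(I)\le|I|^2m_k(I).
\end{equation}
In particular $m_k(I)$ is continuous in $I$. Expanding in the $\Pi_l^I$ and using $|\Pi_l^I|\le|I|^l$ on $I$, we get
\begin{equation}\label{poly}
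m_k(I)\max_I|P|^2\le(k+1)^2|I|^{2k}\|P\|_I^2,\qquad P\in\cP_{k+1}.
\end{equation}

The size of an interval will be measured by
\[
\sigma(I)=|I|\,m_{n-1}(I).
\]
For $u\in H^n(I)$ let $P_Iu\in\cP_n$ agree with $u$ at the zeros of $\Pi^I_{n-1}$ and have the same derivative of order $n-1$ as $u$ at the left endpoint of $I$.

\begin{lemma}\label{lint}
For $u\in H^n(I)$, with $C$ depending only on $n$,
\begin{gather}
\|u-P_Iu\|_I\le\sigma(I)^{1/2}E(u;I),\qquad h(u-P_Iu;I)\le CE(u;I),\label{poin}\\
h(u;I)\le C\bigl(E(u;I)+\sigma(I)^{-1/2}\|u\|_I\bigr).\label{jet}
\end{gather}
\end{lemma}

\begin{proof}
Let $g=u-P_Iu$. Then $|g^{(n-1)}|\le|I|^{1/2}E(u;I)$. The remainder formula for interpolation gives $|g|\le|\Pi^I_{n-1}|\max|g^{(n-1)}|$, which proves the first inequality. For $k<n-1$ the real and imaginary parts of $g^{(k)}$ have zeros in $I$ by Rolle's theorem, which proves the second. By \eqref{poly}, $h(P;I)\le C\sigma(I)^{-1/2}\|P\|_I$ for $P\in\cP_n$. Taking $P=P_Iu$ and using \eqref{poin} gives \eqref{jet}.
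\end{proof}

We next build a partition of $\Omega$ depending on a number $s>0$. The function $\rho$ below is an analogue of the critical radius used for Schr\"odinger operators by Otelbaev, Fefferman and Phong, and Shen \cite{Sh}. The intervals $V_i$ were suggested by the keystone cubes of \cite{FIL}.

Put $\rho=0$ outside $\Omega$, and for $x\in\Omega$ put
\[
\rho(x)=\sup\bigl\{R>0:[x-R,x+R]\subset\Omega,\ \sigma([x-R,x+R])\le s\bigr\}.
\]
Then $0<\rho<\infty$ on $\Omega$, and $\rho$ is $1$-Lipschitz on $\nR$ because $\sigma$ is monotone. The map $x\mapsto x+\rho(x)/10$ is an increasing homeomorphism of $\nR$ whose fixed points form the complement of $\Omega$. Let $(x_i)_{i\in\mathbb Z}$ be one of its orbits in $\Omega$, and set
\[
\rho_i=\rho(x_i),\qquad I_i=[x_i,x_{i+1}],\qquad U_i=[x_i-\rho_i/2,\,x_i+\rho_i/2].
\]
The $I_i$ tile $\Omega$, and $\sigma(U_i)\le s$.

Let $y_i$ minimize $\rho(y)+|y-x_i|/10$ over $\nR$, and set
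\[
\rho_i'=\rho(y_i),\qquad V_i=[y_i-\rho_i',\,y_i+\rho_i'],\qquad\delta_i=(\rho_i'/\rho_i)^{1/2}.
\]
Minimality gives
\[
\rho_i'\le\rho_i,\qquad|y_i-x_i|\le10\rho_i,\qquad\rho(y)\ge\rho_i'-|y-y_i|/10\quad(y\in\nR).
\]
If $\rho_i'=0$, then $y_i\notin\Omega$, and all terms containing $V_i$ are to be omitted below. If $\rho_i'>0$, then $\frac45\rho_i'\le\rho\le3\rho_i'$ on $2V_i$. In this case $2V_i\subset\Omega$, so $\sigma(V_i)=s$ by continuity, and each of the four quarters of $2V_i$ has $\sigma\le s$. Finally, for $u\in\cF$ put
\[
\varepsilon_i(u)=E(u;U_i)+\delta_iE(u;2V_i)+\rho_i^{-1/2}\int_{|x-x_i|\le10\rho_i}|u^{(n)}|.
\]

\begin{lemma}\label{lpart}
For $u\in\cF$, with $C$ depending only on $n$ and the bounds for $p$,
\begin{gather}
\sum_i1_{U_i}+\sum_i\delta_i^21_{2V_i}\le C,\qquad\sum_i\varepsilon_i(u)^2\le C\fe[u],\label{sum}\\
h(u;U_i)+\delta_ih(u;2V_i)\le C\bigl(\varepsilon_i(u)+s^{-1/2}\delta_i\|u\|_{V_i}\bigr),\label{anch}\\
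s\sum_ih(u;U_i)^2+s\sup_ih(u;2V_i)^2\le C\|u\|_s^2.\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
If $y\in U_i$, then $I_i$ has length at least $\rho(y)/15$ and lies within distance $2\rho(y)$ of $y$. So the $U_i$ have bounded overlap. If $y\in2V_i$, then $\rho_i'\le\frac54\rho(y)$ and $\rho(y)+|x-y|\le16\rho_i$ for $x\in I_i$. Hence
\[
\delta_i^2=\frac{10\rho_i'|I_i|}{\rho_i^2}\le C\int_{I_i}\frac{\rho(y)\,dx}{(\rho(y)+|x-y|)^2},
\]
and these integrals have sum at most $2$. The square of the last term of $\varepsilon_i(u)$ is at most $C\int_{I_i}(\mathcal Mu^{(n)})^2$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This proves \eqref{sum}.

Inequality \eqref{jet} on $V_i$ and Taylor's formula give
\[
h(u;2V_i)\le C\bigl(E(u;2V_i)+s^{-1/2}\|u\|_{V_i}\bigr).
\]
Taylor's formula at $y_i$ gives
\[
h(u;U_i)\le C\varepsilon_i(u)+C\sum_{k<n}\rho_i^{k-n+1/2}|u^{(k)}(y_i)|.
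\]
The last sum vanishes if $\rho_i'=0$. Otherwise it is at most $C\delta_ih(u;2V_i)$, since $\rho_i^{k-n+1/2}\le\delta_i(\rho_i')^{k-n+1/2}$. These estimates prove \eqref{anch} and, with \eqref{sum}, also \eqref{hardy}.
\end{proof}

\section{Resolvent condition and associated recurrence}\label{srec}

\begin{theorem}\label{trec}
For the differential operator $A$, Condition~{\rm\ref{cR}} implies \eqref{rec}.
\end{theorem}

\begin{proof}
Fix $t>0$ and use the partition with $s=\Lambda t$, where $\Lambda\ge1$ will be chosen independently of $t$. No constant below depends on $i$.

\smallskip\noindent{\bf Step 1.} \emph{A polynomial for each interval.}
Choose smooth functions $\eta_i,\eta_i'$ with values in $[0,1]$, equal to $1$ on $I_i,V_i$ and supported in $U_i,2V_i$, respectively. We require $|\eta^{(k)}|\le C|W|^{-k}$ for $k\le n$, where $(\eta,W)$ denotes either $(\eta_i,U_i)$ or $(\eta_i',2V_i)$. Define
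\[
\omega_i(u)=\|\eta_iu\|+\delta_i\|\eta_i'u\|,\qquad e_i(u)=t^{1/2}\varepsilon_i(u).
\]
By the Leibniz rule and \eqref{hardy},
\[
|\eta v|_t\le Ct^{1/2}\bigl(h(v;W)+E(v;W)\bigr)\le C\|v\|_t,\qquad v\in\cF.
\]
Let $w=Tu$. From $[\eta w,v]=(\eta u,v)-\ii t\,\fe[w,\eta v]$ we obtain $\|\eta w\|_t^*\le\|\eta u\|+Ct^{1/2}E(w;W)$. Now \eqref{R}, applied to $\eta w$, yields
\[
\|\eta w\|\le C\bigl(\|\eta u\|+t^{1/2}E(w;W)+t^{1/2}h(w;W)\bigr).
\]
We add the two inequalities with weights $1$ and $\delta_i$ and use \eqref{anch}. This gives
\[
\omega_i(w)\le C_1\bigl(\omega_i(u)+e_i(w)+\Lambda^{-1/2}\omega_i(w)\bigr),
\]
with $C_1\ge1$ independent of $\Lambda$. Fix $\Lambda=4C_1^2$. Then $\omega_i$ and $e_i$ satisfy (b) of Lemma~\ref{lCH} on $X=\cF$.

If $P_Iu=0$ for $I=U_i$ and for the four quarters $I$ of $2V_i$, then $\omega_i(u)\le\Lambda^{1/2}e_i(u)$ by \eqref{poin}. So (a) holds with $d=5n$. Let $q_i$ be the polynomial given by the lemma, and put
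\[
N_i(u)=\|u\|_{I_i}+t^{1/2}\bigl(h(u;U_i)+E(u;U_i)\bigr).
\]
Lemma~\ref{lpart} shows that $\sum_iN_i(u)^2\le C\|u\|_t^2$ and $N_i\le C(\omega_i+e_i)$. Therefore
\begin{equation}\label{loc}
N_i\bigl(q_i(T)v\bigr)\le C\sum_{k=0}^de_i(T^kv),\qquad v\in\cF.
\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{A local energy estimate.}
Let $K\ge1$ be an integer. Constants depending on $K$ are written $C_K$. Let $\chi$ be a smooth function which equals $1$ on $I_i$ and decreases to $0$ by steps of $1/K$ across the next $K$ intervals on each side. We can arrange that $|\chi^{(k)}|\le CK^{-1}\rho_l^{-k}$ on $I_l$ for $1\le k\le n$. For $w=Tu$,
\[
\fa_t[\chi w,v]=(\chi u,v)+\ii t\bigl(\fe[\chi w,v]-\fe[w,\chi v]\bigr).
\]
In the last difference the terms without a derivative of $\chi$ cancel. So the last summand has modulus at most $CK^{-1}\sum_{|l-i|\le K}N_l(w)N_l(v)$. By \eqref{infsup},
\begin{equation}\label{cacc}
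tE(w;I_i)^2\le C\|\chi w\|_t^2\le C\sum_{|l-i|\le K}\bigl(N_l(u)^2+K^{-2}N_l(w)^2\bigr).
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Summation.}
Let $M=(2K+1)d+1$ and $Q_i=\prod_{|l-i|\le K}q_l$. This polynomial is monic of degree $M-1$, with coefficients bounded by $C_K$. Given $v\in\cF$, put
\[
u=Q_i(T)v,\qquad w=Tu,\qquad\beta_l=\sum_{k<M}e_l(T^kv).
\]
For $|l-i|\le K$, apply \eqref{loc} with index $l$ to $(Q_i/q_l)(T)v$ and to $T(Q_i/q_l)(T)v$. The power $T^M$ occurs only in the second case, in one term and with coefficient $1$. Hence
\[
N_l(u)\le C_K\beta_l,\qquad N_l(w)\le Ce_l(T^Mv)+C_K\beta_l.
\]
Also $t^{1/2}E(T^Mv-w;I_i)\le C_K\beta_i$. We insert these bounds in \eqref{cacc}, sum over $i$ and use \eqref{sum}. The result is
\[
|T^Mv|_t^2\le C\,\frac{2K+1}{K^2}\,|T^Mv|_t^2+C_K\sum_{k<M}|T^kv|_t^2.
\]
For $K$ large, independently of $t$, the first term on the right can be absorbed.
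\end{proof}

\section{Conditions on the weight and associated determinants}\label{sdet}

Call a real function $\phi$ on $\nR$ \emph{admissible} for $I$ if it vanishes outside $3I$ and has Lipschitz constant at most $1/|I|$.

\begin{condition}[Condition $(H_j)$]\label{cH}
There is $c>0$ such that every compact interval $I$ with $3I\subset\Omega$ has an admissible $\phi$ with $|D_j(\phi\,r)|\ge c\,G_j(I)$.
\end{condition}

Since \eqref{R} is insensitive to an equivalent change of $\fe$, we take $p=1$ in this section. By a \emph{rescaling} we mean an affine change of variable followed by multiplication of $r$ by a positive constant. Rescaling preserves $(H_j)$ with its constant. If it multiplies $\|u\|^2$ by $\kappa_1$ and $\fe[u]$ by $\kappa_2$, then it multiplies $\sigma$ by $\kappa_1/\kappa_2$. Multiplying $t$ by the same factor, we see that it also preserves \eqref{R} with its constant.

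We begin with a local, higher order form of the inequality of Volkmer \cite{V}.

\begin{lemma}\label{lvol}
Assume \eqref{inj} and Condition~{\rm\ref{cR}}. Let $I=[-1,1]$ and $3I\subset\Omega$. For every smooth $u$ supported in $2I$,
\[
\|u\|^2\le C\,E(u;2I)\sup\bigl\{|[u,v]|:\|v\|_{H^n(3I)}\le1\bigr\},
\]
where $C$ depends only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
Multiplying $u$ and $r$ by constants, we may assume $E(u;2I)=\|u\|=1$. The function
\[
\Phi(t)=\min_{w\in\cF}\bigl(\|u-w\|^2+|w|_t^2\bigr)=\bigl(tB(1+tB)^{-1}u,u\bigr)
\]
is continuous and at most $t$. It tends to $1$ at infinity because $B$ is injective. Let $\theta=1/(4C_0)$ and choose $t$ with $\Phi(t)=\theta^2$, so that $t\ge\theta^2$. Applying \eqref{R} to the minimizer gives $1-\theta\le C_0(\|u\|_t^*+2\theta)$, whence $\|u\|_t^*\ge\theta$. Choose $v\in C_c^\infty(\Omega)$ with $\|v\|_t\le1$ and $|[u,v]|\ge\theta/2$. It suffices to prove $\|v\|_{H^n(3I)}\le C$.

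If $\sigma(3I)\ge1$, this follows from \eqref{jet}. Otherwise let $Q=P_{3I}v$. By \eqref{poin},
\begin{equation}\label{vQ}
\|Q\|_{3I}+\|v-Q\|_{3I}\le C,\qquad h(v-Q;3I)\le Ct^{-1/2}.
\end{equation}
We must bound $L=\max_{3I}|Q|$, and we may assume $L>0$. We shall use $v$ to construct a competitor for $\Phi(t)$.

One of the $n$ annuli $R<|z|<R+1/n$, $R=2,2+\frac1n,\dots,3-\frac1n$, contains no zero of $Q$. Fix this $R$. Write $Q=Q_1Q_2$, where $Q_1$ is monic and carries the zeros in $|z|\le R$. Let $Y=\{x\in\nR:|x|\le R+\frac2{3n}\}$. We have $L\le C|Q_2(0)|$, so on $Y$ the derivatives of $u/Q_2$ of order less than $n$ are bounded by $C/L$.

Let $S$, of degree less than $\deg Q_1$, be the Hermite interpolant of $u/Q_2$ at the real parts of the zeros of $Q_1$. (If $Q_1=1$, then $S=0$.) By Newton's formula its coefficients are bounded by $C/L$. Since $\deg Q_1<n$ and $|x-\re z|\le|x-z|$, the remainder formula gives $|u/Q_2-S|\le C|Q_1|/L$ on $Y$. Thus
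\begin{equation}\label{div}
|u-SQ_2|\le C|Q|/L\qquad\text{on }Y.
\end{equation}

Let $\psi$ be a standard smooth cutoff, equal to $0$ for $|x|\le R+\frac1{3n}$ and to $1$ off $Y$. Put
\[
g=\psi S/Q_1,\qquad w=SQ_2+g\,(v-Q).
\]
Then $|g^{(k)}(x)|\le CL^{-1}(1+|x|)^{-k}$ for $k\le n$. Off $Y$ we have $w=gv$ and $u=0$. So $w\in C_c^\infty(\Omega)$, and \eqref{vQ} and \eqref{div} give $\|u-w\|\le C/L$.

Since $SQ_2\in\cP_n$, we have $w^{(n)}=(g(v-Q))^{(n)}$. Hardy's inequality and \eqref{vQ} give, for $0\le k\le n$,
\[
\int_\nR\frac{|(v-Q)^{(n-k)}|^2}{(1+|x|)^{2k}}\le C\int_\nR|v^{(n)}|^2+C\sum_{l<n}|(v-Q)^{(l)}(0)|^2\le\frac Ct.
\]
Hence $|w|_t\le C/L$. It follows that $\theta^2=\Phi(t)\le C/L^2$, as required.
\end{proof}

\begin{proposition}\label{pnec}
Under \eqref{inj}, Condition~{\rm\ref{cR}} implies $(H_1),\dots,(H_n)$.
\end{proposition}

\begin{proof}
Fix $j\le n$ and rescale so that $I=[-1,1]$. Let $\mathcal D$ be the supremum of $|D_j(\phi r)|$ over admissible $\phi$. For $1\le a<b\le2$ choose a smooth $\eta$ with $1_{aI}\le\eta\le1_{bI}$ and $|\eta^{(k)}|\le C(b-a)^{-k}$ for $k\le n$.

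Give $\cP_j$ the Euclidean norm $|P|$ of the coefficients. Define $\Gamma:\cP_j\to H^n(3I)$ by $(\Gamma P,v)_{H^n}=[\eta P,v]$. For $P\in\cP_{k+1}$, $k<j$, inequality \eqref{poly} and Lemma~\ref{lvol} give
\[
c\,m_k(aI)|P|^2\le\|\eta P\|^2\le C(b-a)^{-n}|P|\,\|\Gamma P\|_{H^n}.
\]
By the max-min principle, the $(k+1)$-st largest singular value of $\Gamma$ is at least $c(b-a)^nm_k(aI)$. If $v_1,\dots,v_j$ is an orthonormal basis of the range of $\Gamma$, then by \eqref{gram}
\begin{equation}\label{sing}
\bigl|\det\bigl([\eta x^{k-1},v_l]\bigr)_{k,l=1}^j\bigr|\ge c(b-a)^{nj}G_j(aI).
\end{equation}

On $(3I)^j$ consider the signed measure
\[
d\mu=\frac1{j!}\prod_{k<l}(x_l-x_k)^2\,r(x_1)\cdots r(x_j)\,dx.
\]
Andr\'eief's identity for a determinant of integrals gives $D_j(\phi r)=\int\prod_k\phi(x_k)\,d\mu$ and $G_j(bI)=|\mu|((bI)^j)$. By polarization,
\begin{equation}\label{polar}
\Bigl|\int\prod_k\phi_k(x_k)\,d\mu\Bigr|\le C\mathcal D\prod_k\|\phi_k'\|_\infty
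\end{equation}
for all complex Lipschitz functions $\phi_k$ vanishing outside $3I$. The same identity shows that the determinant in \eqref{sing} equals
\[
\int\Psi(x)\prod_k\eta(x_k)\,d\mu,\qquad\Psi(x)=\det\bigl(\bar v_l[x_1,\dots,x_k]\bigr)_{k,l=1}^j,
\]
where $\bar v_l[x_1,\dots,x_k]$ is a divided difference.

These divided differences are averages of derivatives of order less than $n$. So $\Psi$ has norm at most $C$ in the H\"older space $C^{1/2}((3I)^j)$. Cut $\Psi$ off outside $(2I)^j$, extend it $2\pi$-periodically and take its Fej\'er mean of order $N$. This is a sum of at most $CN^j$ exponentials with bounded coefficients, and it differs from $\Psi$ by at most $CN^{-1/2}$ on $(2I)^j$. By \eqref{sing} and \eqref{polar},
\[
c(b-a)^{nj}G_j(aI)\le CN^{-1/2}G_j(bI)+CN^{2j}(b-a)^{-j}\mathcal D.
\]
Taking $N$ comparable to a large multiple of $(b-a)^{-2nj}$, we get
\[
G_j(aI)\le\tfrac12G_j(bI)+C(b-a)^{-\gamma}\mathcal D
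\]
for some $\gamma=\gamma(n,j)>0$. Iterating along $a_k=2-(3/4)^{k/\gamma}$, $k\ge0$, gives $G_j(I)\le C\mathcal D$.
\end{proof}

\begin{proposition}\label{psuf}
Conditions $(H_1),\dots,(H_n)$ imply Condition~{\rm\ref{cR}}.
\end{proposition}

\begin{proof}
Suppose that Condition~\ref{cR} fails.

\smallskip\noindent{\bf Step 1.} \emph{Reduction to polynomials.}
Given $\epsilon\in(0,1)$, choose $t$ and $u$ with $\|u\|=1$ and $\|u\|_t^*+|u|_t\le\epsilon$. Use the partition with $s=t$. Let $\beta_i$ be the supremum of $|[u,v]|$ over smooth $v$ supported in $U_i$ with $\|v\|_t\le1$. Bounded overlap gives $\sum\beta_i^2\le C\epsilon^2$. By Lemma~\ref{lpart} the numbers
\[
Z_i=\|u\|_{U_i}^2+t\,h(u;U_i)^2+\epsilon^{-2}\bigl(tE(u;U_i)^2+\beta_i^2\bigr)
\]
have sum at most $C=C\sum\|u\|_{I_i}^2$. So $Z_i\le C\|u\|_{I_i}^2\ne0$ for some $i$.

Rescale so that $U_i$ becomes $U=[-1,1]$ and $t$ becomes $1$. Then $I_i$ becomes $[0,\frac15]$, and we normalize $\|u\|_{[0,1/5]}=1$. By \eqref{poin}, $P=P_Uu$ satisfies $\|u-P\|_U\le C\epsilon$ and $\gamma:=\max_U|P|\le C$. For small $\epsilon$ we have $\gamma>0$. Replace $P$ by $P/\gamma$ and $r$ by $\gamma^2r$. Letting $\epsilon\to0$, we obtain a sequence of rescaled weights $r$ and polynomials $P\in\cP_n$ such that
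\begin{gather}
\max_U|P|=1,\qquad\sigma(U)+\|P\|_U\le C,\qquad\|P\|_{[0,1/5]}\to1,\label{bl1}\\
|[P,v]|\le C\epsilon\bigl(\|v\|_U+E(v;U)\bigr),\qquad v\in C_c^\infty(-1,1).\label{bl2}
\end{gather}
We suppress the index of the sequence and pass to subsequences freely.

\smallskip\noindent{\bf Step 2.} \emph{Choice of $j$ and $I$.}
We may assume that $P$ and $\Pi^U_{n-1}$ converge to nonzero polynomials $P_\infty$ and $\Pi_\infty$, and that $|P|^2|r|\,dx$ converges weakly on $U$ to a measure $\nu$. By \eqref{bl1}, the support of $\nu$ contains a point $\xi_0\in[0,\frac15]$.

We may also assume that $m_k(I)$ converges in $[0,\infty]$ for all $k<n$ and all the intervals $I=[\xi_0-3^{-l},\xi_0+3^{-l}]$, $l\ge1$. By \eqref{gram} there is $j(I)\le n$ such that the limit is positive exactly for $k<j(I)$. We have $j(I)\ge1$, since $m_0(I)\ge\|P\|_I^2$. As $j(I)$ is monotone in $I$, we can fix $I$ so small that $j(I)=j(3I)=:j$ and $P_\infty\Pi_\infty$ has no zero in $3I\setminus\{\xi_0\}$.

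Since $\|\Pi^U_{n-1}\|_U\le C$, the integrals $\int_{3I\setminus I}|r|$ are bounded. So for $k<j$
\[
m_k(3I)\le\|\Pi_k^I\|_{3I}^2\le m_k(I)+C\le Cm_k(I).
\]
Together with \eqref{poly} this gives
\begin{equation}\label{doub}
G_j(3I)\le CG_j(I),\qquad\max_{3I}|Q|\le C\|Q\|_{3I}\quad(Q\in\cP_j).
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Degeneracy.}
Expand $P$ in the $\Pi_k^{3I}$ and let $P^\circ\in\cP_j$ be the sum of the terms with $k<j$. The coefficients are bounded, and $m_k(3I)\to0$ for $k\ge j$. So $\|P-P^\circ\|_{3I}\to0$, and $\|P^\circ\|_{3I}$ stays away from zero.

For $\phi\in C_c^\infty(3I)$, \eqref{bl2} and \eqref{doub} show that $[\phi P^\circ,Q]\to0$, uniformly over $Q\in\cP_j$ with $\|Q\|_{3I}\le1$. We also have $|[\phi P^\circ,Q]|\le C\max|\phi|$. The admissible functions form a compact set of continuous functions vanishing at the ends of $3I$. Hence the convergence holds uniformly over all admissible $\phi$.

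Thus the Hermitian form $[\phi\,\cdot,\cdot]$ on $(\cP_j,\|\cdot\|_{3I})$ has norm at most $3/2$ and an eigenvalue tending to zero. Its determinant is $D_j(\phi r)/G_j(3I)$. Therefore
\begin{equation}\label{degen}
\sup\bigl\{|D_j(\phi r)|:\phi\text{ admissible for }I\bigr\}=o\bigl(G_j(3I)\bigr).
\end{equation}
By \eqref{doub}, $(H_j)$ fails.
\end{proof}

\section{Similarity and Riesz bases of root vectors}\label{smain}

\begin{theorem}\label{tsim}
Let $A$ be the operator of order $2n$ on $\Omega$ defined at the end of Section~{\rm\ref{sop}}, and assume \eqref{inj}. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $A$ is similar to a self-adjoint operator in $L_{2,|r|}(\Omega)$.
\item The resolvent $(A-\ii y)^{-1}$ exists and satisfies \eqref{lrg} for all real $y\ne0$.
\item The weight $r$ satisfies $(H_1),\dots,(H_n)$.
\end{enumerate}
Without \eqref{inj}, {\rm(a)} and {\rm(b)} are still equivalent and follow from {\rm(c)}.
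\end{theorem}

\begin{proof}
Clearly (a) implies (b). By Lemma~\ref{lres}, (b) is equivalent to Condition~\ref{cR}, which implies (a) by Theorem~\ref{trec} and Proposition~\ref{prec}. Propositions~\ref{pnec} and \ref{psuf} give the rest.
\end{proof}

We return to \eqref{ode}, with any self-adjoint boundary conditions admitted in \cite{BC}. Let $\wA$ be the associated operator in $L_{2,r}\oplus\nC^m_\Delta$. Here $\Delta$ is an invertible Hermitian matrix, $m=0$ for $\lambda$-independent conditions, and $J=\sgn r\oplus\sgn\Delta$. We use two known facts.
\begin{enumerate}[(i)]
\item $\wA$ is definitizable with discrete spectrum, and $J\wA$ is bounded below. Its form domain $\wF$ consists of the pairs $(f,z)$, with $f^{(n-1)}$ absolutely continuous and $\int p|f^{(n)}|^2<\infty$, which satisfy certain linear relations among $z$ and the values $f^{(k)}(\pm1)$, $k<n$. See \cite[Theorems 3.3, 4.1 and 4.2]{BC}.
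\item An operator of this kind has the Riesz-basis property exactly when its form domain is invariant under some positive, bounded and boundedly invertible operator in the Krein space. See \cite[Theorem 3.2]{C} and \cite[Theorem 2.2]{BC1}.
\end{enumerate}

By (ii), the property depends only on the Krein space and on $\wF$. Choose $c_1$ so that $J\wA+c_1\ge1$. Then the Riesz-basis property of $\wA$ is equivalent to similarity of $\wA+c_1J$ to a self-adjoint operator. We write $(\widetilde R)$ for Condition~\ref{cR} for the form of $J\wA+c_1$.

For a uniformly positive form, \eqref{R} is trivial when $t$ is bounded away from $0$. The proof of Lemma~\ref{lres} treats each $t$ separately, and $c_1J$ is a bounded perturbation. Hence $(\widetilde R)$ is equivalent to
\begin{equation}\label{lrginf}
\|(\wA-\ii y)^{-1}\|=O(1/|y|),\qquad y\to\pm\infty.
\end{equation}

\begin{theorem}\label{treg}
Assume that $p$ and $1/p$ are bounded and that one of the following holds.
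\begin{enumerate}[{\rm(a)}]
\item The boundary conditions are $f^{(k)}(\pm1)=0$, $0\le k<n$.
\item The boundary conditions are arbitrary, and near $\pm1$ the function $|r|$ is comparable to $|x\mp1|^{\gamma_\pm}$ for some $\gamma_\pm>-1$.
\end{enumerate}
Then \eqref{ode} has the Riesz-basis property if and only if $r$ satisfies $(H_1),\dots,(H_n)$ on $(-1,1)$, and if and only if \eqref{lrginf} holds.
\end{theorem}

\begin{proof}
Let $A$ be as in Theorem~\ref{tsim} with $\Omega=(-1,1)$, so that $\cF=H_0^n(-1,1)$. In case (a), $\wF=\cF$ and Theorem~\ref{tsim} applies.

In case (b) we first show that $(\widetilde R)$ is equivalent to \eqref{R} for $A$. By the closed graph theorem, the form on $\wF$ is equivalent to $\|f\|_{H^n}^2+|z|^2$. Let $\Lambda\ge1$, let $t$ be small, and define $\ell_\pm$ by $\ell_\pm^{2n+\gamma_\pm}=\Lambda t$. Let $\chi$ be a standard cutoff which vanishes near $\pm1$ and equals $1$ on $[-1+\ell_-,1-\ell_+]$. On the two intervals at distance between $\ell_\pm$ and $2\ell_\pm$ from $\pm1$, $\sigma$ is comparable to $\Lambda t$. Write $E(f)=\|f^{(n)}\|_{L^2}$. By \eqref{jet} and Taylor's formula, every $f\in H^n(-1,1)$ satisfies
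\begin{equation}\label{layer}
\begin{aligned}
|\chi f|_t&\le C\bigl(\Lambda^{-1/2}\|\chi f\|+t^{1/2}E(f)\bigr),\\
\|(1-\chi)f\|&\le C\bigl(\|\chi f\|+(\Lambda t)^{1/2}E(f)\bigr),
\end{aligned}
\end{equation}
with $C$ independent of $\Lambda$. For $f\in\cF$, Taylor's formula at $\pm1$ shows that the term $\|\chi f\|$ can be omitted from the second line.

Assume $(\widetilde R)$ and take $\Lambda=1$. For $f\in\cF$ and $(g,\zeta)\in\wF$ write $[f,g]=[f,\chi g]+[(1-\chi)f,g]$. By \eqref{layer},
\[
\|(f,0)\|_t^*\le C(\|f\|_t^*+|f|_t),
\]
where the left side refers to $\wF$ and the right side to $\cF$. So \eqref{R} holds for $A$.

Conversely, assume \eqref{R} for $A$ and let $u=(f,z)\in\wF$. The first line of \eqref{layer}, applied to test functions, gives $\|\chi f\|_t^*\le C\|u\|_t^*$. Apply \eqref{R} to $\chi f$ and fix $\Lambda$ so large that the term $\Lambda^{-1/2}\|\chi f\|$ can be absorbed. With the second line of \eqref{layer}, this gives $\|f\|\le C(\|u\|_t^*+|u|_t)$. Since $\wF$ is dense, there is a linear map $z\mapsto v_z\in\wF$ such that $v_z$ has second component $(\sgn\Delta)z$. Testing with $v_z$ gives $|z|\le C(\|u\|_t^*+\|f\|)$. So $(\widetilde R)$ holds.

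By Theorem~\ref{tsim}, \eqref{lrginf} is therefore equivalent to $(H_1),\dots,(H_n)$, and it is necessary for the Riesz-basis property. If it holds, then $A$ is similar to a self-adjoint operator. In that case $\sgn A$ is a fundamental symmetry which preserves $[Au,u]$, and hence $\cF$. So $\sgn A\oplus\sgn\Delta$ leaves invariant the closed subspace $\cF\oplus\{0\}$, which has finite codimension in $\wF$. Theorem~\ref{tabs} completes the proof.
\end{proof}

\begin{theorem}\label{tfin}
Assume that $r$ changes sign at only finitely many points. Then, for every $p$ with $1/p\in L^1$ and for all the boundary conditions above, \eqref{ode} has the Riesz-basis property if and only if \eqref{lrginf} holds.
\end{theorem}

\begin{proof}
Consider the pairs $(f,0)\in\wF$ such that $f,\dots,f^{(n-1)}$ vanish at $\pm1$ and at the turning points. They form a closed $J$-invariant subspace of finite codimension. Apply Theorem~\ref{tabs} to $\wA+c_1J$.
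\end{proof}

For one turning point the test functions $\phi$ can be eliminated. Write
\[
G_j(x)=D_j(1_{[-x,x]}|r|),\qquad S_j(x)=D_j(1_{[-x,x]}\,r).
\]

\begin{theorem}\label{tone}
Let $r\in L^1(-1,1)$ and $xr(x)>0$ almost everywhere. Then $(H_1),\dots,(H_n)$ all hold if and only if there is $\epsilon\in(0,1)$ such that, for every $j\le n$ and every $x\in(0,1)$,
\begin{equation}\label{one}
G_j(\epsilon x)\le(1-\epsilon)\,G_j(x)\qquad\text{or}\qquad|S_j(x)|\ge\epsilon\,G_j(x).
\end{equation}
\end{theorem}

\begin{proof}
No such $\epsilon$ exists exactly when, for some $j\le n$, there is a sequence of pairs $0<a<x<1$ with
\begin{equation}\label{isol}
a/x\to0,\qquad G_j(a)/G_j(x)\to1,
\end{equation}
and $S_j(x)/G_j(x)\to0$.

Suppose that \eqref{isol} holds. On $(\cP_j,\|\cdot\|_{[-x,x]})$ the eigenvalues of the form $\|\cdot\|_{[-a,a]}^2$ lie in $(0,1]$, and their product tends to $1$. So the contribution of $[-x,x]\setminus[-a,a]$ to the inner product tends to zero in norm. A function $\phi$ admissible for $[-x/3,x/3]$ equals $\phi(0)+o(1)$ on $[-a,a]$. Hence, uniformly in such $\phi$ and in $x'\in[a,x]$,
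\begin{equation}\label{clus}
\frac{D_j(\phi r)}{G_j(x/3)}=\phi(0)^j\frac{S_j(x)}{G_j(x)}+o(1),\qquad
\frac{S_j(x')}{G_j(x')}=\frac{S_j(x)}{G_j(x)}+o(1).
\end{equation}
Thus $(H_j)$ fails if $S_j(x)/G_j(x)\to0$.

Conversely, let one of $(H_1),\dots,(H_n)$ fail. By Proposition~\ref{pnec}, Condition~\ref{cR} fails, so the construction in the proof of Proposition~\ref{psuf} applies. Let $\xi$ be the turning point of the rescaled weight. Taking $v=\phi P$ in \eqref{bl2} gives $\int\phi|P|^2r\to0$ for all real $\phi\in C_c^\infty(-1,1)$. So $\nu$ vanishes near any point of $(-1,1)$ from which a subsequence of the $\xi$ stays away. It follows that $\xi\to\xi_0$ and that $\nu$ vanishes on $(-1,1)\setminus\{\xi_0\}$.

Since $P_\infty$ has no zero in $3I\setminus\{\xi_0\}$, there are numbers $a\to0$ such that the integral of $|r|$ over $3I\setminus[\xi-a,\xi+a]$ tends to $0$. Move $\xi$ to the origin and put $x=|I|$. By \eqref{doub}, the quotients $G_j(a)/G_j(3I)$ and $G_j(x)/G_j(3I)$ tend to $1$. So \eqref{isol} holds. Now \eqref{degen} and \eqref{clus}, with $\phi(y)=\max(1-|y|/x,0)$, give $S_j(x)/G_j(x)\to0$. All these quotients are invariant under rescaling.
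\end{proof}

\begin{remark}
In two familiar cases the order plays no role.

By \eqref{gram}, the first alternative in \eqref{one} for $j=1$ implies the same alternative for every $j$. If $r$ is odd, then $S_1=0$. So for odd weights with one turning point the criterion is that of Parfenov \cite{Pa} in every order.

Next let $r$ and $1/r$ be bounded. Then $(H_1)$ alone suffices. Indeed, by \eqref{bl1} the rescaled weights $|r|$ are uniformly bounded above and below. Taking $v=\phi/\bar P$ in \eqref{bl2}, on an interval free of zeros of $P_\infty$, contradicts $(H_1)$. For such weights $(H_1)$ says that each interval $I$ has a subinterval $I'$ with $|\int_{I'}r|\ge c|I|$. This is the para-accretivity condition in the $Tb$ theorem of David, Journ\'e and Semmes \cite{DJS}.
\end{remark}

In general the order does matter.

\begin{example}\label{exa}
Fix $n\ge1$. We construct $r\in C^\infty[-1,1]$, with $xr(x)>0$ for $x\ne0$, such that the Dirichlet problem for $(-1)^Nf^{(2N)}=\lambda rf$ has the Riesz-basis property exactly when $N\le n$.

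Choose nonzero smooth functions $g_+,g_-\ge0$ supported in $(\frac12,1)$ and $(-1,-\frac12)$, respectively. Let $\tau$ be the minimum of $\int|P|^2g_+\big/\int|P|^2g_-$ over $0\ne P\in\cP_{n+1}$, and put $g=g_+-\tau g_-$. The form $\int|P|^2g$ is nonnegative and singular on $\cP_{n+1}$. No minimizer lies in $\cP_n$, since multiplication by $x-1$ decreases the quotient. Thus
\[
D_1(g),\dots,D_n(g)>0,\qquad D_{n+1}(g)=0.
\]
With $\ell_k=1/k!$ define
\[
r(x)=(\sgn x)\,e^{-1/x^2}+\sum_{k\ge3}\ell_k^k\,g(x/\ell_k).
\]
This function is smooth and has the required sign.

Let $x\in[\ell_k,\ell_{k-1}/2]$. The function $y\mapsto\ell_k^{-k}(1_{[-x,x]}r)(\ell_ky)$ differs from $g$ by two terms. One is bounded and supported in $|y|\le1/k$. The other is supported in $|y|\le k$ and bounded by $(k!)^k\exp(-((k-1)!)^2)$. Hence for each $j$, uniformly in such $x$ as $k\to\infty$,
\begin{equation}\label{gap}
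\frac{G_j(\ell_k)}{G_j(x)}\to1,\qquad\frac{S_j(x)}{G_j(x)}\to\frac{D_j(g)}{D_j(|g|)}.
\end{equation}

For $j=n+1$ the pairs $a=\ell_k$, $x=\ell_{k-1}/2$ satisfy \eqref{isol} and $S_j(x)/G_j(x)\to0$. By Theorems~\ref{treg} and \ref{tone}, the property fails for every $N>n$.

Now let $j\le n$ and consider any sequence satisfying \eqref{isol}. For small $a$ the interval $[a,2a]$ contains a point $x'$ of some $[\ell_k,\ell_{k-1}/2]$, and $k\to\infty$. By \eqref{clus} and \eqref{gap}, $S_j(x)/G_j(x)$ has a positive limit. So the property holds for every $N\le n$.
\end{example}

\end{document}
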